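\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\acts}{\curvearrowright}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\title{Total weak mixing of free group actions via semicontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A20, 37A25, 28D15}

\begin{document}

\begin{abstract}
We give a short proof of Wr\'obel's theorem that every free ergodic probability-measure-preserving (pmp) action of a free group has the same orbits as a free totally weak mixing action. The proof needs neither an approximation of random colorings nor the Miller--Tserunyan theorem on ergodic generators, which it recovers along the way.

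We work in the Polish space of all free actions with the given orbits. By semicontinuity, the invariant sets of a generic action remain almost invariant under small perturbations, and a single edge sliding shows that this property forces total weak mixing.
\end{abstract}

\maketitle

\section{Introduction}

A pmp action of a countable group on $(X,\mu)$ is called \textbf{weak mixing} when the diagonal action on $(X^2,\mu\otimes\mu)$ is ergodic, and \textbf{totally weak mixing} when every infinite subgroup acts in a weak mixing way. We write $\cR_\alpha$ for the orbit equivalence relation of an action $\alpha$, and $\bF_n$ for the free group of rank $n$.

For $1\le n\le\infty$, an ergodic pmp equivalence relation is generated by a free pmp action of $\bF_n$ if and only if it is treeable of cost $n$. Necessity is due to Gaboriau \cite{Ga} and sufficiency to Hjorth \cite{Hj}. Miller and Tserunyan \cite[Theorem~1.3]{MT} showed that the action can be chosen with ergodic generators, and they asked whether all nontrivial elements can be made ergodic \cite[Question~1.8]{MT}. After Dai's thesis had treated certain families of words (see the account in \cite{Wr}), Wr\'obel \cite[Theorem~1.1]{Wr} settled the question with the following theorem. The purpose of this note is to give a simpler proof of it.

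\begin{thm}[Wr\'obel]\label{thm:main}
Let $1\le n\le\infty$. For every free ergodic pmp action $\alpha:\bF_n\acts(X,\mu)$, some free totally weak mixing pmp action $\beta:\bF_n\acts(X,\mu)$ satisfies $\cR_\beta=\cR_\alpha$.

Equivalently, a pmp equivalence relation that is ergodic and treeable of cost $n$ is the orbit relation of a free totally weak mixing pmp action of $\bF_n$.
\end{thm}

The two forms are equivalent by the theorems of Gaboriau and Hjorth, and we prove the first. For $n\ge2$ we show that the totally weak mixing actions are comeager among \emph{all} free actions with orbit relation $\cR_\alpha$, in the uniform topology. In particular $\beta$ can be taken arbitrarily close to $\alpha$.

The proof in \cite{Wr} first makes one generator mixing, using the theorems of Miller--Tserunyan and Dye. It then slides a sparse set of edges a long distance along that generator, so as to create correlations between prescribed sets. The sparse set has to be well distributed, and it is obtained from a lemma of Hatami--Lov\'asz--Szegedy \cite{HLS} on approximating random colorings. We take two ideas from \cite{Wr}: the use of Baire category in the uniform topology, and the sliding of edges by an involution with support of measure about $1/N$, which reroutes a definite proportion of the paths labeled $w^N$.

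Our strategy differs in that a perturbation only has to disturb one invariant set. For a generic $\beta$, a set $A\subseteq X^2$ that is invariant under a word $w$ stays almost invariant under all powers of $w$ when $\beta$ is perturbed. This is a soft consequence of semicontinuity (Lemma~\ref{lem:generic}). Now suppose that $A$ is not invariant under $\beta(t)\times\id$ for a suitable generator $t$. Sliding edges one step along $t$, at places where this failure occurs, makes $w^N$ move $A$ by an amount independent of $N$, which is a contradiction (Lemma~\ref{lem:key}). Nothing is assumed about $\beta(t)$ here, and any sufficiently sparse set of the right size will do. Applied to the generators, the lemma shows that they are ergodic, so \cite[Theorem~1.3]{MT} becomes a consequence of Hjorth's theorem and this argument. Applied once more, it gives Theorem~\ref{thm:main}. For $n\ge 2$, the only fact about orbit equivalence that we quote is that full groups are Polish.

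Among earlier genericity results in the uniform topology, the closest to ours apart from \cite{Wr} is that a generic aperiodic element of an ergodic full group is ergodic \cite[Theorem~3.6]{Ke}. Generic actions of free groups inside a full group are studied in \cite{EG}. Lemma~\ref{lem:generic} is an instance of Baire's theorem that semicontinuous functions are generically continuous, and perturbing at a point of continuity is a familiar device in smooth dynamics; see for example \cite{Bo}. We do not address Tucker-Drob's question \cite[Question~1.2]{Wr} of whether $\beta$ can be mixing.

\section{Preliminaries}

\subsection{Weak mixing}
The space $(X,\mu)$ is a standard nonatomic probability space and $\nu:=\mu\otimes\mu$. All sets are Borel, and null sets are ignored. Transformations of $X$ act on $X^2$ diagonally unless we indicate otherwise. Thus $T\in\Aut(X,\mu)$ is weak mixing when every $T$-invariant subset of $X^2$ is null or conull.

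\begin{prop}\label{prop:wm}
Let $T,U\in\Aut(X,\mu)$ with $U$ ergodic. If every $T$-invariant subset of $X^2$ is invariant under $U\times\id$, then $T$ is weak mixing.
\end{prop}

\begin{proof}
Let $A\subseteq X^2$ be $T$-invariant. Its image under $(x,y)\mapsto(y,x)$ is also $T$-invariant, so $A$ is invariant under both $U\times\id$ and $\id\times U$. As $U$ is ergodic, $\ind_A$ depends on neither coordinate.
\end{proof}

\subsection{Full groups and edge slidings}
Fix a free basis $S$ of $\bF_n$ and call the elements of $S\cup S^{-1}$ \textbf{letters}. Words act from right to left, and a \textbf{suffix} of a word is a rightmost segment, possibly empty or the whole word.

Fix also a free ergodic pmp action $\alpha:\bF_n\acts(X,\mu)$ and put $\cR:=\cR_\alpha$. The \textbf{full group} $[\cR]$ consists of the elements of $\Aut(X,\mu)$ whose graphs lie in $\cR$. The bi-invariant metric $d_u(T,U):=\mu(\{x:Tx\ne Ux\})$ makes it a Polish group \cite[Proposition~3.2]{Ke}. We write $[T]$ for the full group of the orbit relation of $T$. Homomorphisms $\beta:\bF_n\to[\cR]$ are identified with points of the Polish space $[\cR]^S$, on which each map $\beta\mapsto\beta(g)$ is continuous. Let
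\[
\cF:=\{\beta\in[\cR]^S:\beta\text{ is free and }\cR_\beta=\cR\}.
\]

\begin{lemma}\label{lem:polish}
The space $\cF$ is nonempty and Polish.
\end{lemma}

\begin{proof}
It contains $\alpha$, and we check that it is $G_\delta$. Freeness is the closed condition that $d_u(\beta(g),\id)=1$ for all $g\ne e$. The equality $\cR_\beta=\cR$ holds if and only if for all $s\in S$ and $k\ge1$ there is a finite $Q\subseteq\bF_n$ with $\mu(\{x:\alpha(s)x\in\beta(Q)x\})>1-1/k$. For fixed $s$ and $k$ this is an open condition.
\end{proof}

The next lemma describes an edge sliding in the sense of \cite{MT}. It is essentially \cite[Lemma~2.2]{Wr}, and we include a direct proof.

\begin{lemma}\label{lem:slide}
Let $\beta\in\cF$, let $s$ and $t\ne s^{\pm1}$ be letters, and let $V\in[\beta(t)]$. Define $\beta'$ by $\beta'(s):=\beta(s)V$ and $\beta'(u):=\beta(u)$ for all letters $u\ne s^{\pm1}$. Then $\beta'\in\cF$.
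\end{lemma}

\begin{proof}
Since $V\in[\beta(t)]=[\beta'(t)]$, the two actions have the same orbits. Let $H$ be the subgroup generated by the letters other than $s^{\pm1}$; it acts freely under $\beta'$. Any $g\notin H$ has a reduced form $h_ks^{\epsilon_k}\cdots h_1s^{\epsilon_1}h_0$ with $k\ge1$, $\epsilon_i=\pm1$ and $h_i\in H$. As $V$ preserves each $H$-orbit, we have $\beta'(g)x=\beta(g')x$, where $g'=h'_ks^{\epsilon_k}\cdots h'_1s^{\epsilon_1}h'_0$ and the $h_i'\in H$ depend on $x$. If $\epsilon_{i+1}=-\epsilon_i$, then $h_i\ne e$, and $h_i'$ records the motion of a point under $\beta(h_i)$ or $V\beta(h_i)V^{-1}$. Neither map has fixed points, so $h_i'\ne e$. Hence no $s^{\pm1}$ cancels in $g'$, and $\beta'(g)x\ne x$.
\end{proof}

Our sparse sets come from the standard greedy argument (compare \cite[Proposition~4.6]{KST}).

\begin{lemma}\label{lem:sparse}
Let $\beta\in\cF$, let $K\subseteq\bF_n\setminus\{e\}$ be finite, and let $Y\subseteq X$. If $0\le\delta\le\mu(Y)/(2\abs K+1)$, then there is $D\subseteq Y$ of measure $\delta$ with $\beta(g)D\cap D=\emptyset$ for all $g\in K$.
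\end{lemma}

\begin{proof}
By exhaustion, take $D\subseteq Y$ maximal modulo null sets with this disjointness property. By freeness, every set of positive measure has a subset of positive measure with the property. Maximality therefore implies that $D$ and the sets $\beta(g^{\pm1})D$, $g\in K$, cover $Y$. Thus $\mu(D)\ge\delta$, and we pass to a subset.
\end{proof}

\section{Genericity of total weak mixing}

For $w\in\bF_n$ and $A\subseteq X^2$, define $\rho_{w,A}:\cF\to[0,1]$ by
\[
\rho_{w,A}(\beta):=\sup_{N\ge1}\nu\bigl(A\triangle\beta(w^N)A\bigr).
\]
Call $\beta\in\cF$ \textbf{steady} if, for every $w\in\bF_n$ and every $\beta(w)$-invariant set $A\subseteq X^2$, we have $\rho_{w,A}(\beta')\to0$ as $\beta'\to\beta$ in $\cF$.

\begin{lemma}\label{lem:generic}
The steady actions are comeager in $\cF$.
\end{lemma}

\begin{proof}
Each $\rho_{w,B}$ is a supremum of continuous functions, so the sets $\{\rho_{w,B}\le q\}$ are closed and their boundaries are nowhere dense. Let $w$ range over $\bF_n$, $q$ over the positive rationals, and $B$ over a countable dense subset of the measure algebra of $(X^2,\nu)$. We show that any $\beta$ outside these countably many boundaries is steady.

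Given a $\beta(w)$-invariant set $A$ and a rational $q>0$, choose $B$ in the dense set with $\nu(A\triangle B)\le q/2$. Then $\abs{\rho_{w,A}-\rho_{w,B}}\le q$ everywhere. Since $\rho_{w,A}(\beta)=0$, the action $\beta$ lies in $\{\rho_{w,B}\le q\}$, and hence in its interior. So $\rho_{w,A}\le2q$ on a neighborhood of $\beta$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $\beta\in\cF$ be steady, let $w$ be a nontrivial cyclically reduced word with rightmost letter $s$, and let $t\ne s^{\pm1}$ be a letter. Then every $\beta(w)$-invariant set $A\subseteq X^2$ is invariant under $\beta(t)\times\id$.
\end{lemma}

\begin{proof}
Write $gx$ for $\beta(g)x$, and let $\ell$ be the length of $w$. The conclusion is the same for $t$ and $t^{-1}$, so we may assume that the leftmost letter of $w$ is not $t^{-1}$. Suppose that the conclusion fails for $A$, and put
\[
B_x:=\{y\in X:\ind_A(x,y)\ne\ind_A(tx,y)\}.
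\]
By Fubini's theorem, there is $\eta>0$ such that $Y:=\{x:\mu(B_x)\ge\eta\}$ has measure at least $\eta$.

Fix $N\ge1$. Let $P$ be the set of suffixes of the reduced words $w^{-N}$ and $w^Nt$, and let $K:=(P\cup t^{-1}P)\setminus\{e\}$. Then $\abs K\le4N\ell+2$, so $2\abs K+1\le13N\ell$. Lemma~\ref{lem:sparse} gives $D\subseteq Y$ with
\[
\mu(D)=\frac{\eta}{13N\ell}\qquad\text{and}\qquad gD\cap D=\emptyset\quad\text{for all }g\in K.
\]
In particular $D$ and $tD$ are disjoint, and their union $E$ satisfies
\begin{equation}\label{eq:avoid}
pD\cap E=\emptyset\qquad\text{for all }p\in P\setminus\{e,t\}.
\end{equation}
Let $V$ exchange $x$ and $tx$ for each $x\in D$ and fix the points outside $E$. Let $\beta_N\in\cF$ be the action given by Lemma~\ref{lem:slide}, so that $\beta_N(s)=\beta(s)V$. Each letter acts differently under $\beta$ and $\beta_N$ on a set of measure at most $2\mu(D)$. Hence $\beta_N\to\beta$ as $N\to\infty$, and
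\[
G:=\{y:\beta_N(w^N)y=w^Ny\}\qquad\text{satisfies}\qquad\mu(X\setminus G)\le2N\ell\,\mu(D)<\eta/2.
\]

We claim that
\begin{equation}\label{eq:reroute}
\beta_N(w^N)\,w^{-r}x=w^{N-r}tx\qquad\text{for all }x\in D\text{ and }0\le r<N.
\end{equation}
Indeed, the sliding affects only the $s$-steps that start in $E$ and the $s^{-1}$-steps that end in $E$. The $\beta$-path labeled $w^r$ from $w^{-r}x$ to $x$ visits points $px$ with $p$ a suffix of $w^{-N}$. Here $p\ne t$ by our assumption on $t$, so by \eqref{eq:avoid} the path meets $E$ only at its endpoint $x$. It does not arrive there by an $s^{-1}$-step, because $w$ is cyclically reduced. This path is therefore unaffected. The next letter is $s$, which under $\beta_N$ sends $x$ to $stx$. From there, the $\beta$-path labeled by the rest of $w^{N-r}$ visits points $ptx$ with $p$ a nonempty suffix of $w^N$. These lie outside $E$ by \eqref{eq:avoid}, so this path is also unaffected. It ends at $w^{N-r}tx$, which proves \eqref{eq:reroute}.

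For $0\le r<N$, let
\[
Z_r:=\{(w^{-r}x,w^{-r}y):x\in D,\ y\in B_x\cap w^rG\}.
\]
These sets are pairwise disjoint, since the sets $w^{-r}D$ are, and each has measure at least $\mu(D)\eta/2$, since $D\subseteq Y$. By \eqref{eq:reroute} and the definition of $G$, the transformation $\beta_N(w^N)$ sends the point $(w^{-r}x,w^{-r}y)$ of $Z_r$ to $(w^{N-r}tx,w^{N-r}y)$. As $A$ is $\beta(w)$-invariant, the values of $\ind_A$ at these two points are $\ind_A(x,y)$ and $\ind_A(tx,y)$, which differ. Consequently
\[
\rho_{w,A}(\beta_N)\ge\nu\bigl(A\triangle\beta_N(w^N)^{-1}A\bigr)\ge N\mu(D)\frac\eta2=\frac{\eta^2}{26\ell}.
\]
This bound does not depend on $N$, contradicting the steadiness of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Dye's theorem \cite{Dye} says that any two ergodic pmp transformations of $(X,\mu)$ are orbit equivalent. So if $n=1$, then $\cR$ is generated by a copy of a Bernoulli shift, and we are done.

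Let $n\ge2$. By Lemmas~\ref{lem:polish} and~\ref{lem:generic} there is a steady $\beta\in\cF$. We first show that every generator $s\in S$ acts ergodically. If $C\subseteq X$ is $\beta(s)$-invariant, then Lemma~\ref{lem:key} with $w=s$ and $A=C\times X$ shows that $C$ is invariant under all the other generators as well. Since $\cR_\beta=\cR$ is ergodic, $C$ is null or conull.

Now let $w\ne e$. To see that $\beta(w)$ is weak mixing, we may conjugate and assume that $w$ is cyclically reduced, with rightmost letter $s$. Choose a generator $t\ne s^{\pm1}$. By Lemma~\ref{lem:key} and the ergodicity of $\beta(t)$, Proposition~\ref{prop:wm} applies to $T=\beta(w)$ and $U=\beta(t)$. Thus every nontrivial element, and hence every infinite subgroup, acts in a weak mixing way.
\end{proof}

\begin{remark}
The argument also gives the genericity statement of \cite{Wr}, in which one generator is held fixed. Suppose that $\alpha(s_1)$ is weak mixing for some $s_1\in S$. Replace $\cF$ by its closed subspace of actions with $\beta(s_1)=\alpha(s_1)$ and $\beta(s)\in\alpha(s)[\alpha(s_1)]$ for all $s\in S\setminus\{s_1\}$. Lemma~\ref{lem:generic} holds there with the same proof. So does Lemma~\ref{lem:key} for $s\in S\setminus\{s_1\}$ and $t=s_1$, because the actions $\beta_N$ stay in the subspace. Up to conjugation and inversion, every nontrivial element is a power of $s_1$ or a cyclically reduced word with such a rightmost letter $s$. By Proposition~\ref{prop:wm}, a generic action in the subspace is totally weak mixing.
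\end{remark}

\end{document}
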